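\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prp*}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gfcd}{\operatorname{Gfcd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cy}{\operatorname{Z}}
\newcommand{\Co}{\operatorname{C}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Qcoh}{\mathsf{Qcoh}(X)}
\newcommand{\Cot}{\mathsf{Cot}(X)}
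\newcommand{\FlatCot}{\mathsf{FlatCot}(X)}
\newcommand{\StGor}{\mathsf{StGor}_{\mathsf{FlatCot}}(X)}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Dsg}{\mathsf{D}^{\mathrm{sg}}_{\mathrm{Prj}}(\Cot)}
\newcommand{\Ddef}{\mathsf{D}^{\mathrm{def}}_{\mathrm{Prj}}(\Cot)}
\newcommand{\FPrj}{\mathrm{F}_{\mathrm{Prj}}}
\newcommand{\imp}[2]{\mbox{$(#1)\!\implies\!(#2)$:}}

\title[Gorenstein schemes and their singularity categories]{Gorenstein
  schemes characterized by their singularity categories: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Christensen, Ding, Estrada, Hu, Li, and Thompson characterized the
  Gorenstein schemes, among semi-separated noetherian schemes of
  finite Krull dimension, by a Buchweitz equivalence for cotorsion
  sheaves, by vanishing of a defect category, and by finiteness of
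  Gorenstein flat-cotorsion dimensions. We give a short direct proof
  that makes no use of Gorenstein flat modules or sheaves. It also
  shows that each of these conditions forces the Krull dimension to be
  finite.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

\noindent
Over a Gorenstein local ring, a bounded complex of finitely generated
modules agrees, modulo perfect complexes, with a maximal
Cohen--Macaulay module. Buchweitz \cite{Buc} made this an equivalence
between the singularity category and a stable category, and Bergh,
Jorgensen, and Oppermann \cite{BJO} introduced a defect category to
measure its failure over other rings.

A scheme seldom has enough projective sheaves. Murfet and Salarian
\cite{MS} proposed flat sheaves as a substitute, and Christensen,
Estrada, and Thompson \cite{CET21} narrowed the choice to
flat-cotorsion sheaves. Building on this, Christensen, Ding, Estrada,
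Hu, Li, and Thompson \cite{CDEHLT} attached to a semi-separated
noetherian scheme $X$ a functor
\begin{equation}\tag{$\diamond$}
  \FPrj \colon \StGor \lra \Dsg
\end{equation}
from the stable category of Gorenstein flat-cotorsion sheaves to the
singularity category of cotorsion sheaves. Their main theorem
\cite[Thm.~4.2]{CDEHLT} says, for $X$ of finite Krull dimension, that
$(\diamond)$ is an equivalence precisely when $X$ is Gorenstein, and
it lists four more equivalent conditions. Our purpose is to give a
short proof of the entire theorem; see Theorem~\ref{thm:main}.

The only earlier proof we know of is the original one, which has two
layers. One is a theory of perfection and Gorenstein dimensions for
cotorsion pairs. It draws on the embedding theorem from \cite{BJO}, on
closure of Gorenstein objects under summands and kernels of admissible
epimorphisms, and on a Schanuel's lemma for unbounded complexes. The
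other is a passage to Gorenstein flat modules over the open affine
subsets of $X$. It requires that Gorenstein flatness is local, that
acyclic complexes of cotorsion sheaves have cotorsion cycles, and that
the Gorenstein flat-cotorsion sheaves are the cotorsion Gorenstein
flat ones \cite[Thms.~1.6, 3.3, and 4.3]{CET21}. It ends in an appeal
to the characterization of Gorenstein rings by Gorenstein flat
dimension \cite[Thm.~12.3.1]{EJ}.

We use neither layer. The equivalent conditions are instead arranged
in two cycles of implications, which start from the same construction
and end with the same test. The construction is one application of the
Horseshoe Lemma, carried out on $X$ itself: if $X$ is Gorenstein of
dimension $d$, then it makes every $d^{\mathrm{th}}$ syzygy of a
cotorsion sheaf Gorenstein flat-cotorsion. The test is vanishing of
high Ext groups into flat-cotorsion sheaves. Applied to residue fields
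and completed local rings, it returns the definition of a Gorenstein
scheme, along with a bound on the dimension. The objects that pass the
test visibly form a thick subcategory, and this is why closure under
summands and comparison of resolutions drop out of the argument.

The individual techniques have precedents. The Horseshoe argument goes
back to the construction of complete resolutions by Gedrich and
Gruenberg \cite{GG}. Emmanouil \cite[Lem.~5.2]{Emm} has a version for
flat modules, which is extended to cotorsion pairs of modules in
\cite[Sec.~1]{CELTW}. Our proof that $(\diamond)$ is fully faithful
adapts an argument of Orlov \cite[Prop.~1.21]{Orl}. That finite
Gorenstein dimensions are detected by Ext is observed in
\cite[Rmk.~3.9]{CDEHLT}, and direct images from local rings and
completion are used to detect Gorenstein schemes in
\cite[Thm.~4.27]{MS}. Our contribution is to show that these devices
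suffice for the whole theorem.

The paper proceeds as follows. Section~\ref{sec:sing} sets up
$(\diamond)$ and proves it fully faithful, Section~\ref{sec:dim}
recalls the Gorenstein flat-cotorsion dimension, and
Section~\ref{sec:gor} has the construction, the test, and the
theorem. Beyond textbook material, these sections quote only the three
results that give meaning to the statement: existence of the flat
cotorsion pair, of the triangulated structure on the stable category,
and of semi-flat resolutions. A short appendix reconciles two forms of
the definition of total acyclicity.
\begin{equation*}
  * \ \ * \ \ *
\end{equation*}
\noindent
Throughout, $X$ is a semi-separated noetherian scheme; thus every
morphism from an affine scheme to $X$ is affine. It is
\emph{Gorenstein} if every local ring $\calO_{X,x}$ has finite
self-injective dimension. All sheaves are quasi-coherent, and
unadorned $\Hom$ and $\Ext$ are taken in the category $\Qcoh$ of such
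sheaves. Complexes are indexed homologically. For a complex $M$ we
write $\Cy_n(M)$ and $\Ho_n(M)$ for the cycles and the homology in
degree $n$, and $\Co_n(M)$ for the cokernel of $M_{n+1} \to M_n$. For
a sheaf $N$, the group $\Ext^m(M,N)$ consists of the morphisms
$M \to \Sigma^m N$ in the derived category $\sfD(\Qcoh)$. Applied to
complexes, unadorned $\Hom$ denotes the total complex of abelian
groups.

\section{The singularity category of cotorsion sheaves}
\label{sec:sing}

\noindent
A sheaf $C$ is \emph{cotorsion} if $\Ext^1(F,C)=0$ holds for all flat
sheaves $F$, and \emph{flat-cotorsion} if it is flat as well. These
sheaves form categories $\Cot$ and $\FlatCot$. The flat and the
cotorsion sheaves constitute a complete hereditary cotorsion pair, see
Enochs and Estrada \cite[Cor.~4.2]{EE} and \cite[Rmk.~2.4]{CET21}. We
need this in the following form.

\begin{fct}
  \label{fct:pair}
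  One has $\Ext^m(F,C)=0$ for $F$ flat, $C$ cotorsion, and $m \ge 1$.
  Every sheaf $M$ fits in exact sequences $0 \to C \to F \to M \to 0$
  and $0 \to M \to C' \to F' \to 0$ with $F,F'$ flat and $C,C'$
  cotorsion.
\end{fct}

Thus $\Cot$ contains the injective sheaves and is closed under
extensions and cokernels of monomorphisms. Starting from a cotorsion
sheaf $M = \Omega^0M$ one can choose exact sequences
\begin{equation*}
  0 \lra \Omega^{n+1}M \lra W_n \lra \Omega^nM \lra 0
  \qquad (n \ge 0)
\end{equation*}
of cotorsion sheaves with $W_n$ flat. By an \emph{$n^{\mathrm{th}}$
  syzygy} of $M$ we mean the sheaf $\Omega^nM$ from any such choice.

Fact~\ref{fct:pair} also permits \emph{dimension shifting}. Let
$0 \to M' \to F \to M \to 0$ be exact with $F$ flat, and let $C$ be
cotorsion. The connecting map
\begin{equation}
  \label{eq:shift}
  \Ext^m(M',C) \lra \Ext^{m+1}(M,C)
\end{equation}
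is bijective for $m \ge 1$. For $m=0$ it is surjective, and its kernel
consists of the morphisms that extend to $F$. In particular,
$\Ext^m(M,C)$ can be computed from any flat resolution of $M$.

\begin{dfn}
  \label{dfn:gfc}
  An acyclic complex $T$ of flat-cotorsion sheaves is \emph{totally
    acyclic} if its cycles are cotorsion and $\Hom(T,W)$ is acyclic
  for every flat-cotorsion sheaf $W$. The cycles in such complexes are
  the \emph{Gorenstein flat-cotorsion} sheaves.
\end{dfn}

This is the form of the definition on which both the functor
$(\diamond)$ and the Gorenstein flat-cotorsion dimension are based in
\cite{CDEHLT}; for the symmetric form see the appendix. The hard
truncations of $T$ are flat resolutions of its cycles, so for $G$
Gorenstein flat-cotorsion and $W$ flat-cotorsion one has
\begin{equation}
  \label{eq:orth}
  \Ext^m(G,W) = 0 \quad\text{for all } m \ge 1 \:.
\end{equation}
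The Gorenstein flat-cotorsion sheaves form an extension closed
subcategory of $\Qcoh$, which is Frobenius with the flat-cotorsion
sheaves as projective--injective objects; see \cite[Lem.~2.10 and
Thm.~2.11]{CET20}. Factoring out the morphisms that pass through a
flat-cotorsion sheaf yields the triangulated category $\StGor$.

Let $\sfD$ be the bounded derived category of the exact category
$\Cot$. An injective coresolution of a cotorsion sheaf has cotorsion
cycles, so it is also an injective coresolution in $\Cot$. Hence the
functor $\sfD \to \sfD(\Qcoh)$ is fully faithful, cf.\ Keller
\cite[Sec.~12]{Kel}, and Ext groups can be computed in either
category.

\begin{dfn}
  Following \cite[Defs.~1.3 and 2.2]{CDEHLT}, the \emph{singularity
    category} and the \emph{defect category} are the Verdier quotients
  \begin{align*}
    \Dsg &= \sfD/\mathsf{K}_{\mathrm b}(\FlatCot) \quad\text{and}\\
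    \Ddef &= \Dsg/\operatorname{im}(\FPrj) \:.
  \end{align*}
  Here $\mathsf{K}_{\mathrm b}$ denotes the bounded homotopy category,
  and $\FPrj$ is the functor $(\diamond)$, which regards a sheaf as a
  complex concentrated in degree $0$.
\end{dfn}

Flat-cotorsion sheaves vanish in $\Dsg$, and short exact sequences of
cotorsion sheaves yield triangles, so $\FPrj$ is well-defined and
triangulated. In \cite[Thm.~2.1]{CDEHLT} it is also described by hard
truncation of totally acyclic complexes. The two descriptions agree up
to a shift, which has no bearing on any statement below.

\begin{prp}
  \label{prp:ff}
  The functor $\FPrj$ is fully faithful.
\end{prp}

\begin{proof}
  Call an object of $\sfD$ \emph{perfect} if it lies in the thick
  subcategory generated by $\FlatCot$. Let $G$ and $H$ be Gorenstein
  flat-cotorsion. There are exact sequences
  $0 \to G^n \to T^n \to G^{n+1} \to 0$ with $G^0 = G$, each $T^n$
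  flat-cotorsion, and each $G^n$ Gorenstein flat-cotorsion. Their
  connecting morphisms compose to morphisms
  $\delta_n \colon \Sigma^{-n}G^n \to G$ in $\sfD$, which become
  invertible in $\Dsg$. We make two observations.
  \begin{enumerate}
  \item[(a)] For $n \ge 1$ every morphism $\Sigma^{-n}G^n \to H$ in
    $\sfD$ equals $f\delta_n$ for some $f$ in $\Hom(G,H)$, and
    $f\delta_n=0$ holds only if $f$ factors through $T^0$.
  \item[(b)] If $P$ is perfect, then $\Hom_\sfD(\Sigma^{-n}G^n,P)=0$
    holds for $n \gg 0$.
  \end{enumerate}
  Indeed, the map $\Hom(G,H) \to \Ext^n(G^n,H)$ in (a) is, up to sign,
  a composite of $n$ connecting maps \eqref{eq:shift}, of which all
  but the first are bijective. Assertion (b) holds for shifts of
  flat-cotorsion sheaves by \eqref{eq:orth}, and it passes to
  extensions and summands.

  A morphism $G \to H$ in $\Dsg$ is a fraction $s^{-1}a$, where
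  $a\colon G \to Y$ and $s\colon H \to Y$ are morphisms in $\sfD$ and
  the cone of $s$ is perfect. For $n \gg 0$ the composite $a\delta_n$
  factors through $s$ by (b), so (a) yields $a\delta_n = sf\delta_n$
  for some $f \in \Hom(G,H)$. Hence $s^{-1}a = \FPrj(f)$ holds, and
  the functor is full.

  If $\FPrj(f)=0$ holds, then $f$ factors in $\sfD$ through a perfect
  object. By (b) one has $f\delta_n=0$ for $n \gg 0$, so $f$ is zero
  in the stable category by (a).
\end{proof}

\section{Gorenstein flat-cotorsion dimension}
\label{sec:dim}

\noindent
A complex $W$ of flat sheaves is \emph{semi-flat} if $\Hom(W,V)$ is
acyclic whenever $V$ is acyclic with cotorsion cycles. A complex $W$
of cotorsion sheaves is \emph{semi-cotorsion} if $\Hom(U,W)$ is
acyclic whenever $U$ is acyclic with flat cycles. A complex with both
properties that is isomorphic to $M$ in $\sfD(\Qcoh)$ is a
\emph{semi-flat-cotorsion replacement} of $M$.

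\begin{dfn}
  \label{dfn:gfcd}
  Let $M$ be a complex of sheaves. As in \cite[Def.~3.5]{CDEHLT}, its
  \emph{Gorenstein flat-cotorsion dimension}, $\Gfcd M$, is the
  infimum of the integers $n$ for which $M$ has a semi-flat-cotorsion
  replacement $W$ such that $\Ho_i(W)=0$ holds for $i>n$ and
  $\Co_n(W)$ is Gorenstein flat-cotorsion. We also set
  \begin{equation*}
    e(M) = \sup\{m \in \ZZ \mid \Ext^m(M,L) \ne 0
    \text{ for some } L \in \FlatCot\} \:.
  \end{equation*}
  Either quantity is called \emph{finite} if it is less than $\infty$.
\end{dfn}

Replacements come from Gillespie's flat model structure on complexes
of sheaves \cite[Thm.~6.7]{Gil}. Its cofibrant objects are the
semi-flat complexes, its fibrant objects are the semi-cotorsion
complexes, and its trivial fibrations are the epimorphisms whose
kernels are acyclic with cotorsion cycles. Taking a cofibrant
replacement of a fibrant object one gets:

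\begin{fct}
  \label{fct:repl}
  For every semi-cotorsion complex $J$ there is an exact sequence of
  complexes $0 \to V \to W \to J \to 0$, where $V$ is acyclic with
  cotorsion cycles and $W$ is semi-flat and semi-cotorsion.
\end{fct}

\begin{lem}
  \label{lem:repl}
  Let $M$ be a complex with $\Ho_i(M)=0$ for $i>s$. It has a
  semi-flat-cotorsion replacement $W$ such that $\Co_s(W)$ is
  cotorsion and $\Co_{s+n}(W)$ is an $n^{\mathrm{th}}$ syzygy of
  $\Co_s(W)$ for every $n \ge 0$.
\end{lem}

\begin{proof}
  In the derived category, $M$ is isomorphic to a complex $J$ of
  injective sheaves with $J_i=0$ for $i>s$. The functor $\Hom(-,J)$
  preserves acyclicity, so $J$ is semi-cotorsion. Take $V$ and $W$ as
  in Fact~\ref{fct:repl}. For $i \ge s$ one has $W_{i+1}=V_{i+1}$ and
  $\Ho_{i+1}(W)=0$, so there are exact sequences
  \begin{gather*}
    0 \lra \Co_i(V) \lra \Co_i(W) \lra J_i \lra 0 \quad\text{and}\\
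    0 \lra \Co_{i+1}(W) \lra W_i \lra \Co_i(W) \lra 0 \:.
  \end{gather*}
  As $\Co_i(V) \cong \Cy_{i-1}(V)$ is cotorsion, the first shows that
  the sheaves $\Co_i(W)$ are cotorsion. The second then exhibits them
  as syzygies.
\end{proof}

\begin{lem}
  \label{lem:e}
  For every complex $M$ of sheaves one has $e(M) \le \Gfcd M$.
\end{lem}

\begin{proof}
  Let $n$ and $W$ be as in Definition~\ref{dfn:gfcd}, and let $L$ be a
  flat-cotorsion sheaf with an injective coresolution $L \to I$. The
  cone of this map is acyclic with cotorsion cycles and $W$ is
  semi-flat, so $\Hom(W,L) \to \Hom(W,I)$ is a quasi-isomorphism.
  Further, $\cdots \to W_{n+1} \to W_n$ is a flat resolution of
  $\Co_n(W)$. For $m>n$ one therefore has
  \begin{equation*}
    \Ext^m(M,L) \cong \Ho_{-m}(\Hom(W,L))
    \cong \Ext^{m-n}(\Co_n(W),L) \:,
  \end{equation*}
  and the last group vanishes by \eqref{eq:orth}.
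\end{proof}

\section{Gorenstein schemes}
\label{sec:gor}

\noindent
We use two classical facts. For a noetherian local ring $R$ with
residue field $k$ one has $\id_R R = \sup\{m \mid \Ext_R^m(k,R) \ne 0\}$,
and if this number is finite, then it equals $\dim R$; see
\cite[Prop.~3.1.14 and Thm.~3.1.17]{BH}. A sheaf is injective in
$\Qcoh$ if and only if all its stalks are injective modules; see
Hartshorne \cite[Prop.~II.7.17 and Thm.~II.7.18]{Har}.

The first lemma is known, see \cite[Sec.~9.1]{EJ} for rings and
compare Estrada and Gillespie \cite[Sec.~9]{EG} for schemes. We
include the standard argument.

\begin{lem}
  \label{lem:bounds}
  Let $X$ be Gorenstein of Krull dimension at most $d$. Flat sheaves
  have injective dimension at most $d$, and the stalks of injective
  sheaves have flat dimension at most $d$.
\end{lem}

\begin{proof}
  Let $R$ be a local ring of $X$, and let $N$, $F$, and $E$ be a
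  finitely generated, a flat, and an injective $R$-module. Resolving
  $N$ by finitely generated free modules one gets
  \begin{equation*}
    \Ext_R^m(N,F) \cong \Ext_R^m(N,R) \otimes_R F \quad\text{and}\quad
    \Tor^R_m(N,E) \cong \Hom_R(\Ext_R^m(N,R),E) \:.
  \end{equation*}
  These modules vanish for $m>d$, so $F$ has injective dimension at
  most $d$, and $E$ has flat dimension at most $d$. The latter gives
  the second assertion. By the former, the $d^{\mathrm{th}}$ cosyzygy
  in an injective coresolution of a flat sheaf has injective stalks,
  so it is injective.
\end{proof}

Next comes the construction announced in the introduction.

\begin{prp}
  \label{prp:syz}
  Let $X$ be Gorenstein of Krull dimension at most $d$. Every
  $d^{\mathrm{th}}$ syzygy of a cotorsion sheaf is Gorenstein
  flat-cotorsion.
\end{prp}

\begin{proof}
  Let $\sfS$ be the class of all $d^{\mathrm{th}}$ syzygies of
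  cotorsion sheaves, and consider $G = \Omega^dM$ in $\sfS$. Choose an
  exact sequence $0 \to M \to I \to N \to 0$ with $I$ injective; all
  three sheaves are cotorsion. Flat-cotorsion sheaves are projective
  in the exact category $\Cot$, so the Horseshoe Lemma applies to the
  given syzygies of $M$ and any choice of syzygies of $N$. It yields
  an exact sequence of cotorsion sheaves
  \begin{equation*}
    0 \lra G \lra \Omega^dI \lra \Omega^dN \lra 0 \:,
  \end{equation*}
  and $\Omega^dI$ has flat stalks by Lemma~\ref{lem:bounds}. Thus $G$
  embeds in a flat-cotorsion sheaf with cokernel in $\sfS$. It is also
  the quotient of a flat-cotorsion sheaf by
  $\Omega^{d+1}M = \Omega^d(\Omega^1M)$, which is in $\sfS$.
  Iterating in both directions one realizes $G$ as a cycle in an
  acyclic complex $T$ of flat-cotorsion sheaves with all cycles in
  $\sfS$.

  Let $W$ be flat-cotorsion. Dimension shifting and
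  Lemma~\ref{lem:bounds} yield $\Ext^1(G,W) \cong \Ext^{d+1}(M,W) = 0$.
  This applies to every sheaf in $\sfS$, in particular to every cycle
  of $T$, so $\Hom(T,W)$ is acyclic.
\end{proof}

For the test a single sheaf suffices.

\begin{prp}
  \label{prp:test}
  There is a cotorsion sheaf $C$ on $X$ such that every local ring of
  $X$ has self-injective dimension at most $e(C)$. In particular, if
  $e(C)$ is finite, then $X$ is Gorenstein with $\dim X \le e(C)$.
\end{prp}

\begin{proof}
  For $x \in X$ let $k(x)$ be the residue field and
  $i_x \colon \Spec \calO_{X,x} \to X$ the canonical morphism, which
  is flat and affine. Set $K = \bigoplus_{x\in X} (i_x)_*k(x)$ and
  choose an exact sequence $0 \to K \to C \to F \to 0$ with $C$
  cotorsion and $F$ flat.

  Fix $x$, set $R=\calO_{X,x}$ and $k = k(x)$, and let $E$ be the
  injective hull of $k$. The completion $\widehat R$ is faithfully
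  flat over $R$ and isomorphic to $\Hom_R(E,E)$; see
  \cite[Thms.~8.14 and 18.6]{Mat}. As $i_x$ is flat and affine, the
  sheaf $L = (i_x)_*\widehat R$ is flat, and the adjoint functors
  $i_x^*$ and $(i_x)_*$ are both exact. For every sheaf $M$ one thus
  has
  \begin{equation*}
    \Ext^m(M,L) \cong \Ext_R^m(M_x,\widehat R)
    \cong \Hom_R(\Tor^R_m(M_x,E),E) \:.
  \end{equation*}
  Taking $M$ flat one sees that $L$ is flat-cotorsion.

  Let $m \ge 0$ be an integer greater than $e(C)$. The groups
  $\Ext^m(C,L)$ and $\Ext^{m+1}(F,L)$ vanish, and hence so does
  $\Ext^m(K,L) \cong \Ext^m_R(K_x,\widehat R)$. Since $k$ is a summand
  of $K_x$, one gets
  \begin{equation*}
    0 = \Ext_R^m(k,\widehat R) \cong \Ext_R^m(k,R) \otimes_R \widehat R
  \end{equation*}
  and so $\Ext^m_R(k,R)=0$. This proves $\id_R R \le e(C)$.
\end{proof}

For $X$ of finite Krull dimension, the equivalence of conditions
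$(i)$--$(vi)$ below is \cite[Thm.~4.2]{CDEHLT}.

\begin{thm}
  \label{thm:main}
  For a semi-separated noetherian scheme $X$ the following conditions
  are equivalent.
  \begin{enumerate}
  \item[$(i)$] $X$ is Gorenstein of finite Krull dimension.
  \item[$(ii)$] $\FPrj \colon \StGor \to \Dsg$ is a triangulated
    equivalence.
  \item[$(iii)$] The defect category $\Ddef$ is zero.
  \item[$(iv)$] $\Gfcd M$ is finite for every cotorsion sheaf $M$.
  \item[$(v)$] $\Gfcd M$ is finite for every sheaf $M$.
  \item[$(vi)$] $\Gfcd M$ is finite for every complex $M$ with
    $\Ho_i(M)=0$ for $i \gg 0$.
  \item[$(vii)$] $e(M)$ is finite for every cotorsion sheaf $M$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We go from $(i)$ to $(vii)$ along two paths, one through $(ii)$ and
  $(iii)$ and the other through $(vi)$, $(v)$, and $(iv)$. The
  implications $(ii) \Rightarrow (iii)$ and
  $(vi) \Rightarrow (v) \Rightarrow (iv)$ are trivial,
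  Lemma~\ref{lem:e} gives $(iv) \Rightarrow (vii)$, and
  Proposition~\ref{prp:test} gives $(vii) \Rightarrow (i)$. Three
  implications remain; in the first two set $d = \dim X$.

  \imp{i}{ii} By Proposition~\ref{prp:ff} the functor is fully
  faithful, so its essential image is a triangulated subcategory. A
  cotorsion sheaf $M$ is isomorphic to $\Sigma^d\Omega^dM$ in $\Dsg$,
  so it belongs to the image by Proposition~\ref{prp:syz}. Every
  object in $\Dsg$ is a finite iterated extension of shifts of
  cotorsion sheaves, so the functor is essentially surjective.

  \imp{i}{vi} Assume that $\Ho_i(M)=0$ holds for $i>s$, and let $W$ be
  the replacement from Lemma~\ref{lem:repl}. By
  Proposition~\ref{prp:syz} the sheaf $\Co_{s+d}(W)$ is Gorenstein
  flat-cotorsion, whence $\Gfcd M \le s+d$.

  \imp{iii}{vii} The objects $M$ in $\sfD$ with $e(M)$ finite form a
  thick subcategory $\sfB$, by the long exact sequence of Ext
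  groups. By \eqref{eq:orth} it contains the Gorenstein flat-cotorsion
  sheaves, among them the flat-cotorsion sheaves. The quotient functor
  $\sfD \to \sfD/\sfB$ therefore factors through $\Dsg$ and further
  through $\Ddef = 0$. As $\sfB$ is thick, this means $\sfB = \sfD$.
\end{proof}

\begin{rmk}
  Under the conditions of the theorem, the proof shows that every
  sheaf $M$ has $\Gfcd M \le \dim X$. The sheaf $C$ from
  Proposition~\ref{prp:test} attains the bound, as one has
  $\dim X \le e(C) \le \Gfcd C$.

  A commutative noetherian ring has finite self-injective dimension if
  and only if its spectrum is Gorenstein of finite Krull
  dimension. Hence the affine case of Theorem~\ref{thm:main} is
  \cite[Thm.~4.1]{CDEHLT}, which is proved there by a separate
  argument.
\end{rmk}

\section*{Appendix: The symmetric form of total acyclicity}

\noindent
One may replace the requirement in Definition~\ref{dfn:gfc} that $T$
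have cotorsion cycles by the requirement that $\Hom(W,T)$ be acyclic
for every flat-cotorsion sheaf $W$. The notation $\StGor$ stems from
this symmetric form, and the two forms are identified ahead of
\cite[Thm.~4.2]{CDEHLT}. The first requirement clearly implies the
second. The converse holds by cotorsion periodicity; see
\cite[Thm.~3.3]{CET21} and Positselski and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{PS}. In finite Krull dimension, which
is the setting of \cite[Thm.~4.2]{CDEHLT}, a well-known dimension
shift does the job. We record it, with a \v{C}ech argument as in
\cite[Lem.~1.12]{Orl}, so that neither reading of that theorem depends
on the general periodicity result.

\begin{prp*}
  If $X$ has finite Krull dimension $d$, then the cycles in an acyclic
  complex $T$ of cotorsion sheaves are cotorsion.
\end{prp*}

\begin{proof}
  Let $F$ be a flat sheaf and cover $X$ by $r$ open affine sets. The
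  \v{C}ech complex of a sheaf $M$ is a coresolution of length $r-1$ by
  finite sums of sheaves $j_*j^*M$, where $j \colon U \to X$ is the
  inclusion of an open affine set. The groups
  \begin{equation*}
    \Ext^m(F,j_*j^*M) \cong \Ext^m_{\calO_X(U)}(F(U),M(U))
  \end{equation*}
  vanish for $m>d$, because flat modules over a noetherian ring of
  Krull dimension at most $d$ have projective dimension at most $d$;
  see Raynaud and Gruson \cite[Cor.~II.3.2.7]{RG}. Thus
  $\Ext^{d+r}(F,M)=0$ holds for every sheaf $M$. As the terms of $T$
  are cotorsion, one gets
  $\Ext^1(F,\Cy_n(T)) \cong \Ext^{d+r}(F,\Cy_{n+d+r-1}(T)) = 0$ for
  every $n \in \ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJO} Petter Andreas Bergh, David A. Jorgensen, and Steffen
  Oppermann, \emph{The Gorenstein defect category}, Q. J. Math.
  \textbf{66} (2015), no.~2, 459--471.

\bibitem{BH} Winfried Bruns and J\"urgen Herzog, \emph{Cohen--Macaulay
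    rings}, Cambridge Studies in Advanced Mathematics, vol.~39,
  Cambridge University Press, Cambridge, 1993.

\bibitem{Buc} Ragnar-Olaf Buchweitz, \emph{Maximal Cohen--Macaulay
    modules and Tate-cohomology over Gorenstein rings}, University of
  Hannover, 1986.

\bibitem{CDEHLT} Lars Winther Christensen, Nanqing Ding, Sergio
  Estrada, Jiangsheng Hu, Huanhuan Li, and Peder Thompson, \emph{The
    singularity category of an exact category applied to characterize
    Gorenstein schemes}, arXiv:2009.03270. Numbering refers to the
  version dated 5 May 2022.

\bibitem{CELTW} Lars Winther Christensen, Sergio Estrada, Li Liang,
  Peder Thompson, and Junpeng Wang, \emph{One-sided Gorenstein rings},
  arXiv:2308.13669.

\bibitem{CET20} Lars Winther Christensen, Sergio Estrada, and Peder
  Thompson, \emph{Homotopy categories of totally acyclic complexes
    with applications to the flat--cotorsion theory}, Categorical,
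  Homological and Combinatorial Methods in Algebra, Contemp. Math.,
  vol.~751, Amer. Math. Soc., Providence, RI, 2020, pp.~99--118.

\bibitem{CET21} Lars Winther Christensen, Sergio Estrada, and Peder
  Thompson, \emph{The stable category of Gorenstein flat sheaves on a
    noetherian scheme}, Proc. Amer. Math. Soc. \textbf{149} (2021),
  no.~2, 525--538.

\bibitem{Emm} Ioannis Emmanouil, \emph{On the finiteness of Gorenstein
    homological dimensions}, J. Algebra \textbf{372} (2012), 376--396.

\bibitem{EE} Edgar Enochs and Sergio Estrada, \emph{Relative
    homological algebra in the category of quasi-coherent sheaves},
  Adv. Math. \textbf{194} (2005), no.~2, 284--295.

\bibitem{EJ} Edgar E. Enochs and Overtoun M. G. Jenda, \emph{Relative
    homological algebra}, de Gruyter Expositions in Mathematics,
  vol.~30, Walter de Gruyter, Berlin, 2000.

\bibitem{EG} Sergio Estrada and James Gillespie, \emph{Quillen
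    equivalences inducing Grothendieck duality for unbounded chain
    complexes of sheaves}, arXiv:2104.10783.

\bibitem{GG} T. V. Gedrich and K. W. Gruenberg, \emph{Complete
    cohomological functors on groups}, Topology Appl. \textbf{25}
  (1987), no.~2, 203--223.

\bibitem{Gil} James Gillespie, \emph{Kaplansky classes and derived
    categories}, Math. Z. \textbf{257} (2007), no.~4, 811--843.

\bibitem{Har} Robin Hartshorne, \emph{Residues and duality}, Lecture
  Notes in Mathematics, vol.~20, Springer-Verlag, Berlin, 1966.

\bibitem{Kel} Bernhard Keller, \emph{Derived categories and their
    uses}, Handbook of algebra, vol.~1, North-Holland, Amsterdam,
  1996, pp.~671--701.

\bibitem{Mat} Hideyuki Matsumura, \emph{Commutative ring theory},
  Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge
  University Press, Cambridge, 1986.

\bibitem{MS} Daniel Murfet and Shokrollah Salarian, \emph{Totally
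    acyclic complexes over Noetherian schemes}, Adv. Math.
  \textbf{226} (2011), no.~2, 1096--1133.

\bibitem{Orl} Dmitri Orlov, \emph{Triangulated categories of
    singularities and D-branes in Landau--Ginzburg models},
  Tr. Mat. Inst. Steklova \textbf{246} (2004), 240--262.

\bibitem{PS} Leonid Positselski and Jan \v{S}\v{t}ov\'{\i}\v{c}ek,
  \emph{Flat quasi-coherent sheaves as directed colimits, and
    quasi-coherent cotorsion periodicity}, arXiv:2212.09639.

\bibitem{RG} Michel Raynaud and Laurent Gruson, \emph{Crit\`eres de
    platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971),
  1--89.

\end{thebibliography}

\end{document}
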